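\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{aspt}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{A short proof of stability and ergodicity for ensemble Kalman filters with adaptive inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
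\maketitle

\begin{abstract}
Ensemble Kalman filters can blow up while the signal they track stays bounded. Tong, Majda and Kelly proved that an adaptive covariance inflation prevents this: the inflated filters satisfy an energy principle and, under non-degenerate system noise, are geometrically ergodic. We give a short, self-contained proof of both results. The energy principle comes from one matrix identity, shared by the perturbed observation, transform and adjustment filters. For ergodicity we minorize the forecast step and observe that no analysis step can destroy the minorization. This removes the controllability analysis on which the original proof rests, including its perturbation theory for eigenvectors. It also shows that every measurable version of the adaptive adjustment filter is geometrically ergodic for all thresholds, where the original theorem covers one version with large thresholds.
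\end{abstract}

\section{Introduction}

Geophysical forecasting requires large nonlinear models to be corrected repeatedly by sparse and noisy data. The ensemble Kalman filter (EnKF) \cite{Eve} does this with a small sample of model states. So do the ensemble square root filters (ESRF), whose main examples are the transform filter ETKF \cite{BEM} and the adjustment filter EAKF \cite{And}.

Dissipation in the model does not make these filters stable. With partial observations, the analysis step can supply more energy than the model removes \cite{KMT}. Tong, Majda and Kelly \cite{TMK} remedied this by inflating the forecast covariance whenever one of two ensemble statistics crosses a threshold. Their stability theorem has two parts: a Lyapunov inequality \cite[Theorems 4.3 and 4.5]{TMK} and geometric ergodicity \cite[Theorem 5.2]{TMK}. For the first, they estimate the observed and unobserved components separately and then repeat the argument for ESRF. For the second, they import a controllability theory from \cite{TMKnon}. That theory needs a change of variables lemma and, for each filter, a point where the analysis map is smooth with nonsingular Jacobian. For EAKF it also needs a specially constructed ensemble and a multivariate perturbation analysis of the covariance eigenstructure.

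In this article we prove both parts in full from two short lemmas.

Section \ref{s:energy} shows that, up to a bounded error, the inflated EnKF overwrites the observed coordinates with the data and leaves the other coordinates alone. Inserting an orthogonal projection into the same identity covers ESRF. The Lyapunov inequality then follows by squaring and taking expectations.

Section \ref{s:ergo} contains the larger saving. Harris' theorem asks for a common lower bound on transition probabilities, but this lower bound need not have a density. The forecast step supplies such a bound directly. The analysis step sees the previous state only through the forecast, so it carries that bound to a common lower bound for the full step. Neither its derivative nor its formula is needed.

The closest earlier work is \cite{TMK,TMKnon}, and we know of no other proof of these theorems. From those papers we keep the resolvent bound \eqref{e:resolvent}, the use of Young's inequality together with a multiple of the signal energy, and the appeal to Harris' theorem. We use that theorem in the form given by Hairer and Mattingly \cite{HM}. That a minorization of one stage of a Markov transition passes to the whole transition is familiar from Gibbs sampling \cite{Ros,RR}; our contribution is to use it in place of controllability. Overwriting the observed coordinates is the synchronization filter, a known limit of 3DVAR \cite{LSSS}. Other long-time results for ensemble filters concern accuracy \cite{KLS,SW} or linear Gaussian models \cite{DH,DNR}.

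Sections \ref{s:methods} and \ref{s:ai} define the filters, Sections \ref{s:energy} and \ref{s:ergo} state and prove the theorems, and Section \ref{s:conclusion} concludes. Appendix \ref{a:harris} includes a proof of Harris' theorem, so that no step depends on an outside result. Appendix \ref{a:square} treats a second reading of one definition in \cite{TMK}.

\section{Ensemble based methods}\label{s:methods}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. The operator norm is $\|\cdot\|$, so that $|AB|\le\|A\|\,|B|$.

\subsection{Model setup}

The signal is a Markov chain in $\R^d$,
\[
U_n=\Psi_h(U_{n-1})+\zeta_n .
\]
Given the past, the law of $\zeta_n$ depends only on $U_{n-1}$. It has mean zero and covariance $R_h(U_{n-1})$. Let $Q(u,\cdot)$ denote the transition kernel of the signal.

\subsection{Linear observations}

As in \cite{TMK}, coordinates are chosen so that the data take the form
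\[
Z_n=HU_n+\xi_n,\qquad H=(H_0,0)\in\R^{q\times d},\qquad H_0=\operatorname{diag}(h_1,\dots,h_q),
\]
with $q\le d$ and all $h_i>0$. Put $\rho_0=\min_i h_i^2$. The $\xi_n$ are independent of the signal and are i.i.d., with mean zero and covariance $I_q$. They need not be Gaussian.

\subsection{Ensemble Kalman filter}

An ensemble of size $K\ge2$ is a matrix $V_n=[V_n^{(1)},\dots,V_n^{(K)}]\in\R^{d\times K}$. Let $\CF_n$ be the history up to time $n$, and let $\E_n=\E(\,\cdot\mid\CF_n)$. Each cycle has two steps.
\begin{itemize}
\item \emph{Forecast.} Every member is advanced by the model. Given $\CF_{n-1}$, the vectors $U_n,\Vh_n^{(1)},\dots,\Vh_n^{(K)}$ are independent, and $\Vh_n^{(k)}$ has law $Q(V_{n-1}^{(k)},\cdot)$. We write $\overline{\Vh}_n$ for the sample mean of $\Vh_n$, and $\Ch_n$ for its sample covariance, normalized by $K-1$.
\item \emph{Analysis.} Let $\BZ_n\in\R^{q\times K}$ have columns $Z_n^{(k)}=Z_n+\xi_n^{(k)}$. The noises $\xi_n,\xi_n^{(1)},\dots,\xi_n^{(K)}$ are i.i.d.\ and independent of $\CF_{n-1}$, $U_n$ and $\Vh_n$. Set
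\begin{equation}\label{e:enkf}
V_n=\Vh_n-\Ct_nH^T(I+H\Ct_nH^T)^{-1}(H\Vh_n-\BZ_n).
\end{equation}
\end{itemize}
The plain filter has $\Ct_n=\Ch_n$. The inflated choice is given in Section \ref{s:ai}.

\subsection{Ensemble square root filters}

These filters have the same forecast step but do not perturb the data, so all $K$ columns of $\BZ_n$ equal $Z_n$. The analysis produces an ensemble $V_n$ with sample mean and covariance
\begin{equation}\label{e:esrf}
\begin{aligned}
\overline V_n&=\overline{\Vh}_n-\Ct_nH^T(I+H\Ct_nH^T)^{-1}(H\overline{\Vh}_n-Z_n),\\
C_n&=\Ch_n-\Ch_nH^T(I+H\Ch_nH^T)^{-1}H\Ch_n .
\end{aligned}
\end{equation}
ETKF and EAKF are two ways of selecting such an ensemble, and we allow any selection. From the second line we use only that $\tr C_n\le\tr\Ch_n$.

\section{Adaptive inflation methods}\label{s:ai}

Let $\Xh_n$ consist of the first $q$ rows of $\Vh_n$, and $\Yh_n$ of the remaining rows. Let $\Bh_n$ be their sample cross covariance, that is, the upper right $q\times(d-q)$ block of $\Ch_n$. The two statistics of \cite{TMK} are
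\[
\Theta_n=K^{-1/2}|H\Vh_n-\BZ_n|,\qquad \Xi_n=\|\Bh_n\|,
\]
with $\Xi_n=0$ if $q=d$. Fix $c_\varphi,M_1,M_2>0$, and define
\[
\varphi(x,y)=\begin{cases}c_\varphi\,x(1+y)&\text{if $x>M_1$ or $y>M_2$},\\ 0&\text{otherwise.}\end{cases}
\]
We call the filter \eqref{e:enkf} or \eqref{e:esrf} \emph{adaptively inflated} if
\begin{equation}\label{e:inflation}
\Ct_n=\kappa\Ch_n+\lambda_nI,\qquad \lambda_n\ge\varphi(\Theta_n,\Xi_n),
\end{equation}
for a constant $\kappa\ge1$. The filters EnKF-AI, ETKF-AI and EAKF-AI of \cite{TMK} have $\kappa=1$ and $\lambda_n=\varphi(\Theta_n,\Xi_n)$. Their CAI variants add a positive constant to $\lambda_n$ or to $\kappa$, so they are included too.

\section{Energy principles}\label{s:energy}

The model is assumed to dissipate energy.

\begin{aspt}[Energy principle]\label{a:energy}
For some $\beta_h\in(0,1)$ and $K_h>0$, and every $u\in\R^d$,
\[
\int|v|^2\,Q(u,dv)=|\Psi_h(u)|^2+\tr R_h(u)\le(1-\beta_h)|u|^2+K_h .
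\]
\end{aspt}

Fix any $a\ge2K/\beta_h$ and put
\[
\CE(u,v)=a|u|^2+|v|^2,\qquad \CE_n=\CE(U_n,V_n)=a|U_n|^2+\sum_{k=1}^K|V_n^{(k)}|^2 .
\]
The weight $a=4K\rho_0^{-1}\beta_h^{-1}\|H\|^2$ of \cite{TMK} is admissible, because $\|H\|^2\ge\rho_0$.

\begin{thm}\label{t:enkf}
The adaptively inflated EnKF has the following properties.
\begin{enumerate}[(i)]
\item For all $n\ge1$ and all $k$,
\[
|HV_n^{(k)}-Z_n^{(k)}|\le\sqrt K\max\{M_1,\rho_0^{-1}c_\varphi^{-1}\}.
\]
\item Under Assumption \ref{a:energy} there is a constant $D>0$ such that, for all $n\ge1$,
\[
\E_{n-1}\CE_n\le(1-\tfrac12\beta_h)\CE_{n-1}+D .
\]
Hence $\sup_n\E\CE_n\le\E\CE_0+2D/\beta_h$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:esrf}
Part (ii) of Theorem \ref{t:enkf} holds for every adaptively inflated ESRF.
\end{thm}

Both theorems follow from a deterministic estimate for a single analysis step, in which we omit the index $n$. Set
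\[
m_1=\max\{M_1,\rho_0^{-1}c_\varphi^{-1}\},\quad
m_2=\max\{M_1M_2,\rho_0^{-1}c_\varphi^{-1}\},\quad
L=\sqrt K\big(\rho_0^{-1/2}m_1+\kappa\|H\|m_2\big).
\]

\begin{lem}\label{l:analysis}
For every adaptively inflated filter, and all $\Vh$ and $\BZ$,
\begin{equation}\label{e:key}
|V|\le\big(|\Vh|^2+|H_0^{-1}\BZ|^2\big)^{1/2}+L .
\end{equation}
For EnKF we also have $|HV-\BZ|\le\sqrt K\,m_1$.
\end{lem}

\begin{proof}
Let $\Delta=(I+H\Ct H^T)^{-1}(H\Vh-\BZ)$. Since $H\Ct H^T\succeq\rho_0\lambda I$,
\begin{equation}\label{e:resolvent}
|\Delta|\le\frac{\sqrt K\,\Theta}{1+\rho_0\lambda}.
\end{equation}
Either $\Theta\le M_1$ and $\Xi\le M_2$, or else $\lambda\ge c_\varphi(\Theta+\Theta\Xi)$. In both cases
\begin{equation}\label{e:delta}
|\Delta|\le\sqrt K\,m_1,\qquad \Xi\,|\Delta|\le\sqrt K\,m_2 .
\end{equation}

Let $\Pi=I_K$ for EnKF. For ESRF let $\Pi=K^{-1}\one\one^T$, where $\one=(1,\dots,1)^T$, so that right multiplication by $\Pi$ replaces each column by the mean. Put
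\[
W=\Vh-\Ct H^T\Delta\,\Pi .
\]
Then $|V|\le|W|$. Indeed, $V=W$ for EnKF, while for ESRF the ensemble $W$ has mean $\overline V$ and covariance $\Ch$, so that
\[
|V|^2=K|\overline V|^2+(K-1)\tr C\le K|\overline V|^2+(K-1)\tr\Ch=|W|^2 .
\]

By the definition of $\Delta$ we have $H\Ct H^T\Delta=H\Vh-\BZ-\Delta$, and therefore
\[
HW=H\Vh(I-\Pi)+(\BZ+\Delta)\Pi .
\]
For EnKF this reads $HV-\BZ=\Delta$, and \eqref{e:delta} gives the second claim. In general, the first $q$ rows of $W$ are $H_0^{-1}HW$, and the last $d-q$ rows of $\Ct H^T$ are $\kappa\Bh^TH_0$. Thus
\begin{equation}\label{e:identity}
W=\begin{pmatrix}\Xh(I-\Pi)+H_0^{-1}\BZ\,\Pi\\ \Yh\end{pmatrix}
+\begin{pmatrix}H_0^{-1}\\ -\kappa\Bh^TH_0\end{pmatrix}\Delta\,\Pi .
\end{equation}
As $\Pi$ is an orthogonal projection, the first term has squared norm at most $|\Xh|^2+|H_0^{-1}\BZ|^2+|\Yh|^2$. The second has norm at most $(\rho_0^{-1/2}+\kappa\|H\|\Xi)|\Delta|\le L$.
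\end{proof}

\begin{proof}[Proof of Theorems \ref{t:enkf} and \ref{t:esrf}]
Part (i) is contained in the lemma. For (ii), square \eqref{e:key} and use Young's inequality:
\begin{equation}\label{e:young}
|V_n|^2\le(1+\tfrac12\beta_h)\big(|\Vh_n|^2+|H_0^{-1}\BZ_n|^2\big)+(1+2\beta_h^{-1})L^2 .
\end{equation}
Each column of $H_0^{-1}\BZ_n$ is the vector of the first $q$ coordinates of $U_n$, plus an independent centered noise with second moment at most $2q/\rho_0$. Apply Assumption \ref{a:energy} to $U_n$ and to each $\Vh_n^{(k)}$. Since $(1+\frac12\beta_h)(1-\beta_h)\le1-\frac12\beta_h$, we obtain
\[
\E_{n-1}|V_n|^2\le(1-\tfrac12\beta_h)|V_{n-1}|^2+K|U_{n-1}|^2+D_0,
\]
where $D_0=3K(K_h+q/\rho_0)+(1+2\beta_h^{-1})L^2$. Add the inequality
\[
a\,\E_{n-1}|U_n|^2\le a(1-\beta_h)|U_{n-1}|^2+aK_h .
\]
Because $K\le\frac12a\beta_h$, this proves (ii) with $D=D_0+aK_h$. The uniform bound follows by iteration.
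\end{proof}

\section{Geometric ergodicity}\label{s:ergo}

In this section $\lambda_n$, and for ESRF the selected ensemble $V_n$, are fixed Borel functions of $(\Vh_n,\BZ_n)$. Then $(U_n,V_n)$ is a Markov chain on $\CX=\R^d\times\R^{d\times K}$, and we call its kernel $P$. The hypothesis on the noise is the one made in \cite{TMK}. Here $B_R$ is the closed ball of radius $R$ about the origin of $\R^d$.

\begin{aspt}[Non-degenerate system noise]\label{a:noise}
To all $R_1,R_2>0$ there corresponds an $\alpha>0$ such that
\[
\mathbb{P}(\zeta_n\in A\mid U_{n-1}=u)\ge\alpha\Leb(A\cap B_{R_2})
\]
for every $u\in B_{R_1}$ and every Borel set $A$.
\end{aspt}

\begin{thm}\label{t:ergo}
Under Assumptions \ref{a:energy} and \ref{a:noise}, every adaptively inflated EnKF or ESRF is geometrically ergodic, for all thresholds $M_1,M_2>0$. That is, $P$ has a unique invariant probability measure $\pi$, and there are $r\in(0,1)$ and $C>0$ such that
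\begin{equation}\label{e:ergo}
\|\mu P^n-\pi\|_{TV}\le Cr^n\Big(1+\int\CE\,d\mu\Big)
\end{equation}
for every initial law $\mu$ and every $n\ge0$.
\end{thm}

\begin{rem}
For EAKF-AI, \cite[Theorem 5.2]{TMK} requires a particular version of the filter and sufficiently large thresholds. The version makes the analysis map smooth near a chosen point, and the thresholds keep the inflation switched off there. We need neither restriction.
\end{rem}

\subsection{A minorization framework}

We use the following form of Harris' theorem \cite{HM}, which is proved in Appendix \ref{a:harris}. It places no condition on the probability measure $\nu$.

\begin{thm}\label{t:harris}
Let $P$ be a Markov kernel on a measurable space $\CX$, and let $\CE:\CX\to[0,\infty)$ be measurable. Suppose that there are $\delta\in(0,1)$, $D>0$, $\eta\in(0,1]$ and a probability measure $\nu$ such that
\begin{enumerate}[(a)]
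\item $\int\CE(y)\,P(x,dy)\le(1-\delta)\CE(x)+D$ for all $x$;
\item $P(x,\cdot)\ge\eta\nu$ whenever $\CE(x)\le6D/\delta$.
\end{enumerate}
Then $P$ has a unique invariant probability measure $\pi$, and \eqref{e:ergo} holds for some $C$, with $r=1-\min\{\eta/4,\delta/2\}$.
\end{thm}

\subsection{Application to the adaptive filters}

Condition (b) is inherited from the forecast step.

\begin{lem}\label{l:minor}
Under Assumptions \ref{a:energy} and \ref{a:noise}, for each $R>0$ there are $\eta\in(0,1]$ and a probability measure $\nu$ such that $P(x,\cdot)\ge\eta\nu$ whenever $\CE(x)\le R$.
\end{lem}

\begin{proof}
Let $\ell$ be the uniform probability measure on $B_1$. If $|u|^2\le R$, then $|\Psi_h(u)|^2\le R+K_h$ by Assumption \ref{a:energy}. So $B_1-\Psi_h(u)\subset B_{R_2}$ with $R_2=1+\sqrt{R+K_h}$. Assumption \ref{a:noise} now gives an $\varepsilon\in(0,1]$ such that $Q(u,\cdot)\ge\varepsilon\ell$ for all these $u$.

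Let $x=(u,v^{(1)},\dots,v^{(K)})$ satisfy $\CE(x)\le R$. Since $a\ge1$, each of its $K+1$ components has squared norm at most $R$. Started from $x$, the forecast $(U_n,\Vh_n)$ therefore has law
\[
F(x,\cdot)=Q(u,\cdot)\otimes Q(v^{(1)},\cdot)\otimes\dots\otimes Q(v^{(K)},\cdot)\ge\varepsilon^{K+1}\ell^{\otimes(K+1)} .
\]
The analysis computes $(U_n,V_n)$ from $(U_n,\Vh_n)$ and fresh observation noise. It is thus described by a Markov kernel $G$ that does not involve $x$, and
\[
P(x,A)=\int F(x,dy)\,G(y,A)\ge\varepsilon^{K+1}\int\ell^{\otimes(K+1)}(dy)\,G(y,A).
\]
The last integral defines a probability measure $\nu(A)$. Take $\eta=\varepsilon^{K+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ergo}]
Apply Theorem \ref{t:harris} with $\delta=\beta_h/2$. Theorems \ref{t:enkf} and \ref{t:esrf} give (a), and Lemma \ref{l:minor} with $R=12D/\beta_h$ gives (b). The resulting rate is $r=1-\frac14\min\{\eta,\beta_h\}$.
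\end{proof}

\section{Conclusion and Discussion}\label{s:conclusion}

The stability theory of \cite{TMK} uses two properties of the analysis step: it obeys the norm bound \eqref{e:key}, and it depends on the past only through the forecast. Inflation is needed for the first property alone. Lemma \ref{l:minor} therefore applies also to the uninflated filters, and it replaces the controllability arguments in \cite[Theorems 5.5, 5.6 and 5.8]{TMKnon}, where a Lyapunov function with compact sub-level sets is assumed.

The Jacobian computations of \cite{TMKnon} do give extra information, namely that $\nu$ can be taken uniform on an open set. Geometric ergodicity neither asserts nor requires this. Finally, our constant $\eta$ decays exponentially with $K$, so the rate $r$ should not be read as a practical estimate of the mixing time.

\appendix

\section{Harris' theorem}\label{a:harris}

The argument is that of Hairer and Mattingly \cite{HM}, with a convenient choice of constants.

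\begin{proof}[Proof of Theorem \ref{t:harris}]
Put $b=2D/\eta$, and for a signed measure $m$ let $\|m\|_b=\int(b+\CE)\,d|m|$. Take $x,y\in\CX$ and write $s=\CE(x)+\CE(y)$. By (a),
\[
\|P(x,\cdot)\|_b+\|P(y,\cdot)\|_b\le2b+(1-\delta)s+2D .
\]
If $s>6D/\delta$, the right side is at most $2b-D+(1-\delta/2)s$. If $s\le6D/\delta$, then by (b) we may subtract $\eta\nu$ from both measures, which lowers the sum of their norms by at least $2b\eta=4D$ and leaves their difference unchanged. In both cases
\[
\|P(x,\cdot)-P(y,\cdot)\|_b\le2b-D+(1-\delta/2)s\le r(2b+s),
\]
where we used $2b-D=2b(1-\eta/4)$.

Now let $m\neq0$ be the difference of two probability measures that integrate $\CE$. Its positive and negative parts $m^\pm$ have the same mass $t>0$, and
\[
mP=t^{-1}\iint\big(P(x,\cdot)-P(y,\cdot)\big)\,m^+(dx)\,m^-(dy).
\]
Integrating the previous bound gives $\|mP\|_b\le r\|m\|_b$. The probability measures that integrate $\CE$ form a complete metric space under $\|\cdot\|_b$, and by (a) $P$ maps this space into itself. So $P$ has a fixed point $\pi$ there, and
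\[
b\,\|\mu P^n-\pi\|_{TV}\le r^n\|\mu-\pi\|_b\le r^n\Big(2b+\int\CE\,d\pi+\int\CE\,d\mu\Big).
\]
This is \eqref{e:ergo}, which is trivial when $\int\CE\,d\mu=\infty$. In particular $P^n(x,A)\to\pi(A)$ for all $x$ and $A$. By dominated convergence, every invariant probability measure equals $\pi$.
\end{proof}

\section{The squared statistic for ETKF-AI and EAKF-AI}\label{a:square}

In \cite[Section 3.1]{TMK} the first statistic for ESRF is printed without a square root, so that it equals our $\Theta^2$. The proof given there uses the estimates for $\Theta$, and we have followed that reading. We check here that Theorems \ref{t:esrf} and \ref{t:ergo} also hold under the printed condition $\lambda\ge\varphi(\Theta^2,\Xi)$.

Suppose that $\Theta\ge1$, or that $\Theta^2\le M_1$ and $\Xi\le M_2$. Then \eqref{e:inflation} holds with $\sqrt{M_1}$ in place of $M_1$, and Lemma \ref{l:analysis} applies. In the remaining case $\Theta<1$ and $\lambda\ge c_\varphi\Theta^2\Xi$. By \eqref{e:resolvent} and the inequality $t\le1+t^2$,
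\[
|\Delta|\le\sqrt K,\qquad
\Xi\,|\Delta|\le\frac{\sqrt K\,\Theta\,\Xi}{1+\rho_0c_\varphi\Theta^2\Xi}\le\Big(\frac{K\Xi}{\rho_0c_\varphi}\Big)^{1/2}.
\]
Since $\BZ(I-\Pi)=0$, we have
\[
(K-1)\Bh=\Xh(I-\Pi)\Yh^T=H_0^{-1}(H\Vh-\BZ)(I-\Pi)\Yh^T,
\]
and so $\Xi\le(K/\rho_0)^{1/2}|\Vh|$. By \eqref{e:identity}, the bound \eqref{e:key} therefore holds in all cases with $L$ replaced by $L'(1+|\Vh|)^{1/2}$, for some constant $L'$.

The last term of \eqref{e:young} is now at most $\frac12\beta_h^2|\Vh_n|^2$ plus a constant. Because
\[
(1+\tfrac12\beta_h+\tfrac12\beta_h^2)(1-\beta_h)\le1-\tfrac12\beta_h ,
\]
the proof of Theorem \ref{t:esrf} goes through with a larger $D$. Section \ref{s:ergo} is unchanged.

\end{document}
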